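\documentclass{amsart}
\usepackage[hmargin=2.1cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~#1.}\itshape\ }{\par\medskip}
\DeclareMathOperator{\cl}{cl}

\title{Rooted Frames and Mader's Tree Conjecture for Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mader conjectured that, for every tree $T$ of order $m$, every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a copy of $T$ whose vertices can be deleted without destroying $k$-connectivity. For arbitrary trees this was known for $k\le 3$. We prove the conjecture for all triangle-free graphs, and so for all bipartite graphs, for every $k$ and every tree. For general graphs we show that minimum degree $\lfloor 5k/2\rfloor+m-3$ suffices when $k\ge2$. This improves the bound $3k+4m-6$ of Liu, Ying, and Hong, and exceeds the conjectured value by $k-2$, whatever the tree. Both results follow from a theorem on \emph{frames} with $k$ prescribed roots. A frame is enlarged path by path, so that a vertex outside it can gain neighbors in it only by becoming better linked to the roots.
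\end{abstract}

\maketitle

\section{Introduction}

Chartrand, Kaugars, and Lick~\cite{CKL} proved that a $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ has a vertex whose deletion leaves a $k$-connected graph. Fujita and Kawarabayashi~\cite{FK} obtained an analogue for two adjacent vertices. Mader~\cite{Mader2010} then showed that minimum degree $\lfloor 3k/2\rfloor+m-1$ allows the deletion of a path of order $m$, and proposed that the path can be replaced by any tree. Call a subgraph $T'$ of a $k$-connected graph $G$ \emph{removable} if $G-V(T')$ is $k$-connected.

\begin{conjecture}[Mader]\label{conj:mader}
Let $T$ be a tree of order $m$. Every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a removable copy of $T$.
\end{conjecture}

The case $k=1$ is a theorem of Diwan and Tholiya~\cite{DT}, and Hong and Liu~\cite{HL} settled $k\le3$. For general $k$, Mader~\cite{Mader2012} proved that minimum degree $2(k+m-1)^2+m-1$ suffices, and Liu, Ying, and Hong~\cite{LYH} lowered this to $3k+4m-6$. Luo, Tian, and Wu~\cite{LTW} studied the problem for bipartite graphs, and Chu, Fujita, Park, and Ryu~\cite{CFPR} obtained the bound $2k+3m-4$ for triangle-free graphs. We know of no better bounds for arbitrary trees in general graphs or in triangle-free graphs; see~\cite{LN} for a recent account of related problems.

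Our approach resembles the one that Kawarabayashi and Simon~\cite{KS} use to find $K_6^-$-minors in non-planar $5$-connected graphs. They attach paths to a rooted subgraph, which they call a frame, using the theorems of Menger and Perfect. This gives a rooted theorem that ignores the edges among the roots, and the roots are specified only when that theorem is applied. We borrow the word frame, but we do not use their theorems. Our frames have $k$ roots and no fixed shape. They are defined by an inequality: the number of neighbors that an outside vertex has in the frame is bounded in terms of the number of disjoint paths of the frame that join these neighbors to the roots (Definition~\ref{def:frame}).

\begin{restated}{\ref{thm:frame} (Frame theorem, informal)}
Outside every frame there is a copy $T'$ of $T$ such that, after $V(T')$ is deleted, each remaining outside vertex still has a fan of size $k$ to the roots.
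\end{restated}

To apply this theorem, we take as roots $k$ vertices that no set of fewer than $k+m$ vertices separates. This settles Conjecture~\ref{conj:mader} for triangle-free graphs.

\begin{restated}{\ref{thm:trianglefree}}
Let $k\ge2$, and let $T$ be a tree of order $m$. Every $k$-connected triangle-free graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a removable copy of $T$.
\end{restated}

For graphs with triangles we fall short of the conjecture, but by an amount that does not depend on the tree.

\begin{restated}{\ref{thm:general}}
Let $k\ge2$, and let $T$ be a tree of order $m$. Every $k$-connected graph of minimum degree at least $\lfloor 5k/2\rfloor+m-3$ contains a removable copy of $T$.
\end{restated}

This bound is smaller than $3k+4m-6$ for all $k$ and $m$. The graph $K_{k+m}$ has no removable subgraph of order $m$, so the coefficient of $m$ is best possible.

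The closest earlier argument is that of Hong and Liu~\cite{HL}, who treat $k\le3$ by enlarging a subgraph while keeping a copy of $T$ in its complement. In our proof the rank function of a matroid controls the enlargement, and this works for every $k$. We also use the maximum adjacency orderings of Nagamochi and Ibaraki~\cite{NI}, and an exchange argument for crossing separators of the kind used by Mader~\cite{Mader2010}.

Section~\ref{sec:prelim} collects the notation and the standard tools. In Section~\ref{sec:frame} we define frames and prove the frame theorem. In Section~\ref{sec:tree} we choose the roots and deduce Theorems~\ref{thm:trianglefree} and~\ref{thm:general}. The concluding remarks locate the remaining gap to Conjecture~\ref{conj:mader}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and undefined terms are as in~\cite{Diestel}. For $Y\subseteq V(H)$, we write $N_H(Y)$ for the set of vertices outside $Y$ that have a neighbor in $Y$. If $T'$ is a subgraph of $H$, then $H-T'$ means $H-V(T')$. Paths may consist of one vertex. For $v\notin A$, a \emph{$(v,A)$-fan} is a set of paths from $v$ to $A$ that share only $v$ and have no internal vertex in $A$.

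Throughout, $k\ge2$ is fixed and $T$ is a tree of order $m$. Let $H$ be a graph, and let $A$ be a set of $k$ of its vertices, the \emph{roots}. A \emph{pocket} of $(H,A)$ is a nonempty set $Y\subseteq V(H)\setminus A$ with $|N_H(Y)|<k$. For $A\subseteq W\subseteq V(H)$ and $X\subseteq W$, let $r_W(X)$ be the maximum number of disjoint $X$--$A$ paths in $H[W]$. Thus $r_W(X)\le k$. We use Menger's theorem in the following two forms.

\begin{lemma}[Menger's theorem]\label{lem:menger}
The number $r_W(X)$ is the least size of a set that meets all $X$--$A$ paths of $H[W]$. If $v\notin A$ lies in no pocket of $(H,A)$, then $H$ contains a $(v,A)$-fan of size $k$.
\end{lemma}

\begin{lemma}[Perfect's theorem~\cite{Perfect}]\label{lem:perfect}
The function $r_W$ is the rank function of a matroid on $W$.
\end{lemma}

Let $\cl(X)=\{v\in W: r_W(X\cup\{v\})=r_W(X)\}$ be the closure in this matroid. We need two standard facts. If $X'\subseteq\cl(X)$, then $\cl(X')\subseteq\cl(X)$, with equality exactly when $r_W(X')=r_W(X)$. If $X'\not\subseteq\cl(X)$, then $r_W(X\cup X')>r_W(X)$.

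For a set $X$ disjoint from $W$, put $N_W(X)=N_H(X)\cap W$. For a vertex $u\notin W$, put
\[
 c_W(u)=|N_W(u)|,\qquad \rho_W(u)=r_W(N_W(u)).
\]
We call $u$ \emph{full for $W$} if $\rho_W(u)=k$. The value $\rho_W(u)$ cannot decrease when vertices other than $u$ are added to $W$.

Finally, let $W$ be any subset of $V(H)$, let $v_1,\dots,v_n$ be an ordering of $V(H)\setminus W$, and put $W_i=W\cup\{v_1,\dots,v_i\}$. The \emph{back neighbors} of $v_i$ are its neighbors in $W_{i-1}$. The ordering is a \emph{maximum adjacency ordering from $W$} if, whenever $i<j$, the vertex $v_i$ has at least as many neighbors in $W_{i-1}$ as $v_j$ has. Such an ordering can be chosen greedily. The next lemma is a form of the basic property of these orderings~\cite{NI}; we prove the version that we need.

\begin{lemma}\label{lem:switch}
Let $v_1,\dots,v_n$ be a maximum adjacency ordering of a graph $G$ from $\emptyset$, and let $X\subseteq V(G)$. Suppose that $i<j$, that $v_i$ and $v_j$ lie in different components of $G-X$, and that $v_{i+1},\dots,v_{j-1}\in X$. Then $v_j$ has at most $|X\cap\{v_1,\dots,v_{j-1}\}|$ back neighbors.
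\end{lemma}

\begin{proof}
Partition $V(G)\setminus X$ into sets $Y_1\ni v_i$ and $Y_2\ni v_j$ with no edge between them. Put $x(\ell)=|X\cap W_\ell|$. For $s\in\{1,2\}$, let $\alpha_s(\ell)$ be the largest number of neighbors in $W_\ell$ of a vertex of $Y_s\setminus W_\ell$, or $0$ if there is no such vertex.

We show by induction that $\min\{\alpha_1(\ell),\alpha_2(\ell)\}\le x(\ell)$; this is clear for $\ell=0$. If $v_\ell\in X$, then $x$ increases by one and each $\alpha_s$ by at most one. If $v_\ell\in Y_s$, then $\alpha_{3-s}(\ell-1)\le\alpha_s(\ell-1)$ by the choice of $v_\ell$, and hence
\[
\alpha_{3-s}(\ell)=\alpha_{3-s}(\ell-1)\le x(\ell-1)=x(\ell).
\]
This completes the induction and shows that $\alpha_2(i)\le x(i)$. Since $v_{i+1},\dots,v_{j-1}\in X$, we get $\alpha_2(j-1)\le x(j-1)$.
\end{proof}

\section{The Frame Theorem}\label{sec:frame}

We treat two settings together. In the \emph{triangle-free setting}, all graphs are triangle-free and $f(j)=j$ for $j\ge0$. In the \emph{general setting}, graphs are arbitrary, $f(0)=0$, and $f(j)=2j-1$ for $j\ge1$. In both settings,
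\begin{equation}\label{eq:f}
 f(i)+j\le f(i+j)\qquad\text{for all } i,j\ge0 .
\end{equation}
Put
\[
 g=f(k-1),\qquad b=g+\lfloor k/2\rfloor+1,\qquad d=b+m-1=g+\lfloor k/2\rfloor+m .
\]
Then $g+1\le f(k)\le g+2\le b$ and $g+m<d$. Moreover, $d=\lfloor 3k/2\rfloor+m-1$ in the triangle-free setting, and $d=\lfloor 5k/2\rfloor+m-3$ in the general setting.

\begin{definition}[Frame]\label{def:frame}
Let $H$ be a graph, let $A\subseteq W\subsetneq V(H)$ with $|A|=k$, and put $R=V(H)\setminus W$. The triple $(H,A,W)$ is a \emph{frame} with \emph{outside} $R$ if
\begin{itemize}
 \item[(F1)] every vertex of $R$ has degree at least $d$ in $H$;
 \item[(F2)] no pocket of $(H,A)$ meets $R$;
 \item[(F3)] $c_W(u)\le f(\rho_W(u))$ for every $u\in R$.
\end{itemize}
A copy $T'$ of $T$ in $H[R]$ is \emph{good} if no pocket of $(H-T',A)$ meets $R$.
\end{definition}

No degree condition is imposed on the vertices of $W$.

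\begin{theorem}[Frame theorem]\label{thm:frame}
Every frame has a good copy of $T$.
\end{theorem}

We start with two observations on the function $\rho_W$.

\begin{lemma}\label{lem:pocket}
Let $A\subseteq W\subseteq V(H)$ and $X\subseteq V(H)\setminus W$. Let $Y$ be a pocket of $(H-X,A)$, and put $Z=N_{H-X}(Y)$.
\begin{itemize}
 \item[(a)] We have $r_W(N_W(Y\setminus W))\le|Z\cap W|$. In particular, no vertex of $Y\setminus W$ is full for $W$.
 \item[(b)] If $(H,A,W)$ is a frame and $y\in Y\setminus W$, then $c_W(y)\le f(|Z\cap W|)$, and $y$ has at most $g$ neighbors in $W\cup Z$.
\end{itemize}
\end{lemma}

\begin{proof}
A path of $H[W]$ from $N_W(Y\setminus W)$ to $A$ starts in $Y\cup Z$, ends outside $Y$, and avoids $X$. Hence it meets $Z\cap W$, which proves (a). The first part of (b) follows from (a) and (F3). By~\eqref{eq:f}, the vertex $y$ then has at most $f(|Z\cap W|)+|Z\setminus W|\le f(|Z|)\le g$ neighbors in $W\cup Z$.
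\end{proof}

\begin{lemma}\label{lem:addfull}
Let $A\subseteq W\subseteq V(H)$, and suppose that
\begin{equation}\label{eq:weak}
 \text{every vertex $u\notin W$ is full for $W$ or satisfies $c_W(u)\le f(\rho_W(u))$.}
\end{equation}
Then every vertex outside $W$ with more than $g$ neighbors in $W$ is full for $W$. If $x$ is full for $W$, then \eqref{eq:weak} also holds for $W'=W\cup\{x\}$.
\end{lemma}

\begin{proof}
The first assertion holds because $g=f(k-1)$. For the second, it suffices to consider a neighbor $u\notin W'$ of $x$ that is not full for $W'$. Let $Z$ be a set of $\rho_{W'}(u)<k$ vertices meeting all $N_{W'}(u)$--$A$ paths of $H[W']$. If $x\notin Z$, then $Z$ meets all $N_W(x)$--$A$ paths of $H[W]$, which is impossible as $x$ is full. Thus $x\in Z$, and $Z\setminus\{x\}$ meets all $N_W(u)$--$A$ paths of $H[W]$. Hence $\rho_{W'}(u)\ge\rho_W(u)+1$, and \eqref{eq:f} gives $c_{W'}(u)=c_W(u)+1\le f(\rho_{W'}(u))$.
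\end{proof}

For the rest of this section, suppose that Theorem~\ref{thm:frame} is false, and fix a frame $(H,A,W)$ with no good copy of $T$ whose outside $R$ is as small as possible. Lemma~\ref{lem:sweep} handles the case in which $R$ can be absorbed into $W$ one vertex at a time. Lemma~\ref{lem:nofull} deduces that no vertex is full. Lemma~\ref{lem:ear} attaches a path to $W$ to show that $H[R]$ is disconnected. The proof of the theorem then passes to one side of a separator of size $k$.

\begin{lemma}\label{lem:sweep}
Let $v_1,\dots,v_n$ be a maximum adjacency ordering of $R$ from $W$. Then some $v_i$ has at most $g$ back neighbors.
\end{lemma}

\begin{proof}
Suppose that every $v_i$ has more than $g$ back neighbors. Root $T$ at any vertex and map the root to $v_n$. We embed the other vertices one at a time, each after its parent, at decreasing positions of the ordering. Call the image of an embedded vertex \emph{open} if that vertex has a child that is not yet embedded. We maintain the following condition.
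\begin{itemize}
 \item[($*$)] If $v_i$ is the most recently used vertex and $r$ vertices of $T$ remain to be embedded, then every open vertex has at least $b+r$ neighbors in $W_{i-1}$.
\end{itemize}
At the start, ($*$) holds because $v_n$ has degree at least $d=b+m-1$.

Suppose that ($*$) holds and $r\ge1$. By (F3), an open vertex has at most $f(k)\le b$ neighbors in $W$, so it has a neighbor among $v_1,\dots,v_{i-1}$. Let $j<i$ be the largest index such that $v_j$ is adjacent to an open vertex $p$, and map an unembedded child of the vertex at $p$ to $v_j$. By the choice of $j$, each previously open vertex has at least $b+r-1$ neighbors in $W_{j-1}$. This applies to $p$, and therefore to $v_j$ by the definition of the ordering. Thus ($*$) is maintained. For $j<\ell<i$, the vertex $p$ has at least $b+r$ neighbors in $W_{\ell-1}$, so $v_\ell$ has at least $b+r$ back neighbors. Exactly $r$ vertices of the finished copy will precede $v_\ell$.

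Let $T'$ be the finished copy. Every vertex of $R\setminus V(T')$ has more than $g$ back neighbors outside $V(T')$. Indeed, if it lies between two vertices of $T'$ in the ordering, then we have just seen that it has at least $b$ such neighbors. Otherwise it precedes all of $T'$, and our assumption applies.

As $T'$ is not good, some pocket $Y$ of $(H-T',A)$ meets $R$. Let $y$ be the first vertex of $Y\cap R$ in the ordering. Its back neighbors outside $V(T')$ all lie in $W\cup N_{H-T'}(Y)$, so there are at most $g$ of them by Lemma~\ref{lem:pocket}(b), a contradiction.
\end{proof}

\begin{lemma}\label{lem:nofull}
No vertex of $R$ is full for $W$.
\end{lemma}

\begin{proof}
Suppose that $x\in R$ is full. Take a maximum adjacency ordering $v_1,\dots,v_n$ from $W$. By Lemma~\ref{lem:sweep}, there is a least $i$ such that $v_i$ has at most $g$ back neighbors. Then each of $v_i,\dots,v_n$ has at most $g$ neighbors in $W_{i-1}$. Put $W'=W_{i-1}$ if $i>1$, and $W'=W\cup\{x\}$ if $i=1$. The set $R'=V(H)\setminus W'$ is nonempty: it contains $v_i$ in the first case, and $x$ has at least $d-g>0$ neighbors in it in the second.

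By repeated use of Lemma~\ref{lem:addfull}, the set $W'$ arises from $W$ by adding vertices that are full at the time they are added, and \eqref{eq:weak} holds for $W'$. Each vertex of $R'$ has at most $g+1\le f(k)$ neighbors in $W'$, so (F3) holds for $W'$. Hence $(H,A,W')$ is a frame with a smaller outside, and it has a good copy $T'$ of $T$. No pocket of $(H-T',A)$ meets $R'$. Each vertex of $W'\setminus W$ is full for a subset of $W'$ containing $A$, so by Lemma~\ref{lem:pocket}(a) it lies in no such pocket either. Thus $T'$ is good for $(H,A,W)$, a contradiction.
\end{proof}

The next lemma is the only place in this section where triangle-freeness is used.

\begin{lemma}\label{lem:ear}
The graph $H[R]$ is disconnected.
\end{lemma}

\begin{proof}
Suppose that $H[R]$ is connected.

\smallskip
\emph{Step 1. Choice of a path.}
We have $r_W(N_W(R))=k$. Otherwise some $Z\subseteq W$ with $|Z|<k$ meets all $N_W(R)$--$A$ paths of $H[W]$. Then $Z$ meets all $R$--$A$ paths of $H$, and the component of $H-Z$ containing $R$ is a pocket, contrary to (F2).

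Choose $w\in R$ with $\rho^*=\rho_W(w)$ maximum. Then $1\le\rho^*\le k-1$, by the previous paragraph and Lemma~\ref{lem:nofull}. Put $U=\cl(N_W(w))$, and let
\[
 X_0=\{u\in R:\cl(N_W(u))=U\},\qquad X_1=\{u\in R:N_W(u)\not\subseteq U\}.
\]
These sets are disjoint, $w\in X_0$, and $X_1\ne\emptyset$ because $r_W(U)<k$. Let $P=x_0x_1\cdots x_q$ be a shortest path of $H[R]$ from $X_0$ to $X_1$. Then $q\ge1$, the path $P$ is induced, and
\begin{equation}\label{eq:ends}
 r_W\bigl(N_W(x_0)\cup N_W(x_q)\bigr)\ge\rho^*+1 .
\end{equation}
Put $W'=W\cup V(P)$ and $R'=R\setminus V(P)$. The vertex $x_0$ has at least $d-g\ge2$ neighbors in $R$, only one of which is on $P$. So $R'\ne\emptyset$.

\smallskip
\emph{Step 2. The triple $(H,A,W')$ is a frame.}
Only (F3) needs proof, and only for a vertex $u\in R'$ with $e\ge1$ neighbors on $P$. Let $Z$ be a set of $\rho_{W'}(u)$ vertices meeting all $N_{W'}(u)$--$A$ paths of $H[W']$. Then $|Z\cap W|\ge\rho_W(u)$. If $Z$ avoids $P$, then it meets all paths of $H[W]$ from $N_W(x_0)\cup N_W(x_q)$ to $A$, so $|Z|\ge\rho^*+1$ by~\eqref{eq:ends}. Whether or not $Z$ avoids $P$, it follows that
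\begin{equation}\label{eq:gainone}
 \rho_{W'}(u)\ge\rho_W(u)+1 .
\end{equation}
By~\eqref{eq:f}, this proves (F3) for $u$ if $e=1$. Assume that $e\ge2$.

Suppose first that $u\in X_0\cup X_1$. As $P$ is shortest, the neighbors of $u$ on $P$ are $x_0,x_1$ or $x_{q-1},x_q$. So $e=2$ and $u$ lies in a triangle, which means that we are in the general setting. Since $\rho_W(u)\ge1$, we have $f(\rho_W(u)+1)=f(\rho_W(u))+2$, and (F3) follows from~\eqref{eq:gainone}.

Suppose now that $u\notin X_0\cup X_1$. Then $\cl(N_W(u))\subsetneq U$, so $\rho_W(u)<\rho^*$, and neither $N_W(x_0)$ nor $N_W(x_q)$ is contained in $\cl(N_W(u))$. We claim that
\begin{equation}\label{eq:gaintwo}
 \rho_{W'}(u)\ge\rho_W(u)+2 .
\end{equation}
This is clear if $|Z\cap V(P)|\ge2$. If $Z$ avoids $P$, it follows from $|Z|\ge\rho^*+1$. If $|Z\cap V(P)|=1$, then $u$ has a neighbor on $P-Z$, which is joined in $P-Z$ to an end $x$ of $P$. Hence $Z\cap W$ meets all paths of $H[W]$ from $N_W(u)\cup N_W(x)$ to $A$, and so $|Z\cap W|\ge\rho_W(u)+1$. This proves~\eqref{eq:gaintwo}.

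As $P$ is shortest, any two neighbors of $u$ on $P$ are at distance at most two along $P$. Thus $e\le3$, and $e\le2$ in the triangle-free setting. In both settings $e\le f(j+2)-f(j)$ for all $j\ge0$, so \eqref{eq:gaintwo} gives (F3).

\smallskip
\emph{Step 3. Conclusion.}
By minimality, $(H,A,W')$ has a good copy $T'$ of $T$. It is not good for $(H,A,W)$, so there is a pocket $Y$ of $(H-T',A)$ with $\emptyset\ne Y\cap R\subseteq V(P)$. Put $Z=N_{H-T'}(Y)$, $z=|Z\cap W|$, and $z'=|Z\cap V(P)|$.

We claim that some $y\in Y\cap V(P)$ has at most $f(z)+z'$ neighbors in $W'$. If $V(P)\subseteq Y$, then $z\ge\rho^*+1$ by \eqref{eq:ends} and Lemma~\ref{lem:pocket}(a), and $x_0$ has at most $f(\rho^*)+1\le f(z)$ neighbors in $W'$. If $Y$ contains an end of $P$ but not all of $P$, then $z'\ge1$, and we let $y$ be that end. If $Y$ contains neither end, then $z'\ge2$, and we take any $y\in Y\cap V(P)$. In the last two cases the claim follows from Lemma~\ref{lem:pocket}(b), since $P$ is induced.

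All other neighbors of $y$ lie in $Z\setminus W'$ or in $V(T')$. By~\eqref{eq:f}, the degree of $y$ is at most $f(|Z|)+m\le g+m<d$, contrary to (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Let $Q$ be the vertex set of a component of $H[R]$. By Lemma~\ref{lem:ear}, $Q\ne R$. Moving $R\setminus Q$ into $W$ gives no vertex of $Q$ a new neighbor in $W$, so $(H,A,V(H)\setminus Q)$ is a frame. By minimality, it has a good copy $T_0$ of $T$.

\smallskip
\emph{Claim 1. If $D\subseteq V(T_0)$, then no pocket of $(H-D,A)$ meets $Q$.}

Suppose that $Y$ is such a pocket and $y\in Y\cap Q$. The set $Y\setminus V(T_0)$ is empty or a pocket of $(H-T_0,A)$, so $Y\cap Q\subseteq V(T_0)$. Hence $y\in V(T_0)$, and each neighbor of $y$ lies in $V(T_0)$ or in $W\cup N_{H-D}(Y)$. By Lemma~\ref{lem:pocket}(b), the degree of $y$ is at most $m-1+g<d$, a contradiction.

\smallskip
Some pocket of $(H-T_0,A)$ meets $R$, while no pocket of $(H,A)$ does. Deleting the vertices of $T_0$ one at a time, we find $D\subseteq V(T_0)$ and $x\in V(T_0)\setminus D$ such that
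\begin{equation}\label{eq:D}
 \text{no pocket of $(H-D,A)$ meets $R$,}
\end{equation}
but some pocket $F$ of $(H-D-x,A)$ meets $R$. By Claim~1, $F\cap Q=\emptyset$. By~\eqref{eq:D}, the set $S=N_{H-D}(F)$ has exactly $k$ vertices and contains $x$. Put
\[
 H'=H[F\cup S],\qquad R'=F\cap R,\qquad W'=(F\cap W)\cup S .
\]

\emph{Claim 2. The triple $(H',S,W')$ is a frame with outside $R'$, and $|R'|\ge m+\lfloor k/2\rfloor+1$.}

A vertex of $R'$ has no neighbor in $Q$, hence none in $D\cup\{x\}$. So it has the same degree in $H'$ as in $H$, which gives (F1). A pocket of $(H',S)$ is a subset of $F$ and has the same neighborhood in $H-D$ as in $H'$, so (F2) follows from~\eqref{eq:D}.

For (F3), let $u\in R'$, and let $a$ be the number of its neighbors in $S\cap R$. Take $\rho_W(u)$ disjoint $N_W(u)$--$A$ paths in $H[W]$. Each starts in $F\cup S$, ends outside $F$, and avoids $D$. So each has an initial segment in $H'[W']$ that ends in $S\cap W$. Adding the $a$ neighbors of $u$ in $S\cap R$ as one-vertex paths, we obtain $\rho_W(u)+a$ disjoint paths of $H'[W']$ from neighbors of $u$ to $S\setminus\{x\}$. The number of neighbors of $u$ in $W'$ is
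\[
 c_W(u)+a\le f(\rho_W(u)+a),
\]
which proves (F3). Since $\rho_W(u)+a\le k-1$, this number is at most $g$. Hence $|R'|\ge d-g+1=m+\lfloor k/2\rfloor+1$, and Claim~2 follows.

\smallskip
By minimality, $(H',S,W')$ has a good copy $T_1$ of $T$. It is not good for $(H,A,W)$, so some pocket $Y$ of $(H-T_1,A)$ meets $R$. Put
\[
 Z=N_{H-T_1}(Y),\qquad S_Y=S\cap Y,\qquad O=V(H)\setminus(F\cup S\cup D).
\]
There is no edge between $F$ and $O$.

\smallskip
\emph{Claim 3. We have $|S_Y|\le|Z\cap O|$ and $Y\cap R'=\emptyset$.}

Let $v\in R'$. By \eqref{eq:D} and Lemma~\ref{lem:menger}, there is a $(v,A)$-fan of size $k$ in $H-D$. Each of its paths meets $S$, and hence contains exactly one vertex of $S$. The vertices that follow this vertex lie in $O$, since a return to $F$ would force the path to meet $S$ again. A path through a vertex of $S_Y$ ends outside $Y$, so it contains a vertex of $Z\cap O$. This proves the inequality.

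In $H'-T_1$, the neighborhood of $Y\cap F$ is contained in $S_Y\cup(Z\setminus O)$, which has at most $|Z|<k$ vertices. As $T_1$ is good for $(H',S,W')$, the set $Y\cap F$ does not meet $R'$.

\smallskip
\emph{Claim 4. We have $|S_Y|\le|Z\cap F|$ and $Y\cap O\cap R=\emptyset$.}

If $R'\setminus V(T_1)\subseteq Z$, then $|Z\cap F|\ge\lfloor k/2\rfloor+1>|Z\cap O|$ by Claim~2, and the inequality follows from Claim~3. Otherwise, let $v\in R'\setminus(V(T_1)\cup Z)$. By Claim~3, $v\notin Y$. There is a $(v,S)$-fan of size $k$ in $H'-T_1$, and each of its paths that ends in $S_Y$ has an internal vertex in $Z$. These vertices are distinct and lie in $F$, so the inequality holds again.

In $H-D$, the neighborhood of $Y\cap O$ is contained in $S_Y\cup(Z\setminus F)$, which has at most $|Z|<k$ vertices. By~\eqref{eq:D}, the set $Y\cap O$ does not meet $R$.

\smallskip
Claims~3 and~4 give $Y\cap R\subseteq S_Y\cup D$ and $2|S_Y|\le|Z|<k$. Let $y\in Y\cap R$. By Lemma~\ref{lem:pocket}(b), it has at most $g$ neighbors in $W\cup Z$, and its other neighbors lie in $S_Y\cup D\cup V(T_1)$. If $y\in Q$, then $y$ has no neighbor in $V(T_1)$. If $y\notin Q$, then $y\in S_Y$ and $y$ has no neighbor in $D$. In both cases the degree of $y$ is at most
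\[
 g+|S_Y|+m-1\le g+\lfloor k/2\rfloor+m-1<d .
\]
This contradicts (F1) and completes the proof.
\end{proof}

\section{Finding a Removable Tree}\label{sec:tree}

We now prove the two results announced in the introduction. Recall that $k\ge2$ and that $T$ is a tree of order $m$.

\begin{theorem}\label{thm:trianglefree}
Every $k$-connected triangle-free graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a removable copy of $T$.
\end{theorem}

\begin{theorem}\label{thm:general}
Every $k$-connected graph of minimum degree at least $\lfloor 5k/2\rfloor+m-3$ contains a removable copy of $T$.
\end{theorem}

Put $\theta=k+m-1$. Call a set $A\subseteq V(G)$ \emph{inseparable} if, for every $X\subseteq V(G)$ with $|X|\le\theta$, the set $A\setminus X$ meets at most one component of $G-X$. Subsets of inseparable sets are inseparable.

\subsection{From frames to connectivity}

\begin{lemma}\label{lem:reduce}
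In either setting, let $G$ be a $k$-connected graph of minimum degree at least $d$ that has an inseparable set $A$ of size $k$. Then $G$ contains a removable copy of $T$.
\end{lemma}

\begin{proof}
We first check that $(G,A,A)$ is a frame. Its outside is nonempty, and (F1) holds by hypothesis. If $Y$ were a pocket, then $N_G(Y)$ would separate $Y$ from the nonempty set $A\setminus N_G(Y)$, contrary to $k$-connectivity. So (F2) holds. Finally, $c_A(u)=\rho_A(u)$ for every $u\notin A$, which gives (F3).

Let $T'$ be a good copy of $T$, as given by Theorem~\ref{thm:frame}. The graph $G-T'$ has at least $d+1-m\ge k+1$ vertices. Suppose that it has a separator $Z$ with $|Z|<k$. Since $|Z\cup V(T')|\le\theta$, some component of $G-T'-Z$ avoids $A$. Its vertex set is a pocket of $(G-T',A)$ and meets the outside of the frame, a contradiction.
\end{proof}

\subsection{Choosing the roots}

The fact that large minimum degree forces highly connected pairs and sets of vertices goes back to Mader~\cite{Mader1973}. We derive the bounds that we need from Lemma~\ref{lem:switch}.

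\begin{lemma}\label{lem:roots}
A graph $G$ has an inseparable set of size $k$ in each of the following cases:
\begin{itemize}
 \item[(a)] $G$ has minimum degree at least $2k+m-2$;
 \item[(b)] $G$ is triangle-free and has minimum degree at least $\lfloor 3k/2\rfloor+m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta$ be the minimum degree of $G$, and let $v_1,\dots,v_n$ be a maximum adjacency ordering from $\emptyset$. Let $v_p$ be the last vertex with at most $\theta$ back neighbors, let $\beta\le\theta$ be their number, and put $U=\{v_p,\dots,v_n\}$. If $|X|\le\theta$, then by Lemma~\ref{lem:switch} any two consecutive vertices of $U\setminus X$ lie in the same component of $G-X$. So $U$ is inseparable. Each vertex of $U$ has at most $\beta$ neighbors outside $U$, so $G[U]$ has minimum degree at least $\delta-\beta$.

In case (a), this gives $|U|\ge\delta-\theta+1\ge k$.

In case (b), we have $\delta-\theta\ge\lfloor k/2\rfloor\ge1$. Thus $G[U]$ has an edge, and as its ends have no common neighbor, $|U|\ge2(\delta-\beta)$. If $\beta<\theta$, then $|U|\ge k$. So assume that $\beta=\theta$; then $|U|\ge k-1$. Let $v_q$ be the last back neighbor of $v_p$. It suffices to show that $U\cup\{v_q\}$ is inseparable.

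Let $|X|\le\theta$; we may assume that $v_q\notin X$. If $v_p\notin X$, then the edge $v_qv_p$ puts $v_q$ in the component that contains $U\setminus X$. Suppose that $v_p\in X$. For $q<j<p$, the vertex $v_j$ has at least $\theta$ back neighbors, because $v_p$ has $\theta$ neighbors among $v_1,\dots,v_q$. On the other hand, at most $\theta-1$ vertices of $X$ precede $v_j$. For $j>p$, the vertex $v_j$ has more than $\theta$ back neighbors. By Lemma~\ref{lem:switch}, all of $\{v_q,\dots,v_n\}\setminus X$ lies in one component of $G-X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
In the triangle-free setting, $d=\lfloor 3k/2\rfloor+m-1$. Apply Lemma~\ref{lem:roots}(b) and Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In the general setting, $d=\lfloor 5k/2\rfloor+m-3$, and this is at least $2k+m-2$ because $k\ge2$. Apply Lemma~\ref{lem:roots}(a) and Lemma~\ref{lem:reduce}.
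\end{proof}

\section*{Concluding remarks}

Together with the case $k=1$ from~\cite{DT}, Theorem~\ref{thm:trianglefree} proves Conjecture~\ref{conj:mader} for all triangle-free graphs. We have not proved the conjecture for graphs with triangles.

The excess of $k-2$ in Theorem~\ref{thm:general} arises in Step~2 of Lemma~\ref{lem:ear}. A vertex that is adjacent to the first two or the last two vertices of the new path gains two neighbors in the frame, but possibly only one more path to the roots. This is why we take $f(j)=2j-1$ rather than $f(j)=j$. A proof of the full conjecture along these lines would have to avoid this loss, perhaps by letting the tree use vertices of the frame that are no longer needed. It would also need a different choice of roots, since Lemma~\ref{lem:roots}(a) assumes minimum degree $2k+m-2$.

For bipartite graphs, Luo, Tian, and Wu~\cite{LTW} conjectured that minimum degree $k+t$ suffices, where $t$ is the size of the larger color class of $T$. Our results do not reach this stronger bound.

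\end{document}
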